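\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\R}{\overline{R}}
\newcommand{\ot}{\otimes}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\Vc}{\mathcal{V}^c(\mathfrak{gl}_N)}
\newcommand{\Yo}{{\rm Y}_h^{\rm tw}(\mathfrak{o}_N)}
\newcommand{\Xo}{\mathcal{Y}_h^{\rm tw}(\mathfrak{o}_N)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Twisted $h$-Yangians and deformed modules]{A short construction of
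deformed $\phi$-coordinated modules from orthogonal twisted $h$-Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bagnoli and Ko\v{z}i\'{c} obtained deformed $\phi$-coordinated modules for the
trigonometric Etingof--Kazhdan quantum vertex algebra from the orthogonal
twisted $h$-Yangian and from restricted modules for its generalization. We give
one short proof of both results, including the construction of the underlying
compatible pair. It shows that associativity and locality hold exactly, without
auxiliary polynomials. The original statements need one amendment: the maps
exist on the subalgebra generated by the coefficients of $T^+(u)$, and they do
not extend to the whole algebra over $\CC[[h]]$.
\end{abstract}

\maketitle

\section{Introduction}

Quantum vertex algebras originate in the work of Etingof and Kazhdan \cite{EK5},
whose basic examples are built from $R$-matrices. The trigonometric example $\Vc$
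is related to quantum affine algebras through Li's $\phi$-coordinated modules
\cite{Liphi}. To reach reflection algebras as well, Bagnoli and Ko\v{z}i\'{c}
\cite{BK0,BK} deformed the locality and associativity axioms by a
\emph{compatible pair} of maps $(\mu,\nu)$. The main result of \cite{BK},
Theorems 4.3 and 5.4 there, is that for a particular pair the formula
\begin{equation}\label{main}
Y_W\big(T_1^+(u_1)\cdots T_n^+(u_n)\vac,z\big)=B_{[n]}(ze^{u_1},\ldots,ze^{u_n})
\end{equation}
defines a $(\mu,\nu)$-deformed $\phi$-coordinated module. Here $W$ is either the
orthogonal twisted $h$-Yangian of Molev, Ragoucy and Sorba \cite{MRS} or a
restricted module for its generalization, and $B_{[n]}$ is the fused product of
$n$ generator matrices.

In this paper, we derive this result, together with the existence of the pair,
from the Coxeter presentation of the symmetric group. We read a matrix in the
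$i$-th tensor factor as a vector on two sites $i$ and $\bi$, with spectral
parameters $x_i$ and $1/x_i$. Every rearrangement of sites is realized by a
canonical product of $R$-matrices. The $RTT$ relation and the reflection
equation then become one and the same exchange relation, written for the two
orders of sites
\[
1\,2\cdots n\,\bar1\,\bar2\cdots\bar n\qquad\text{and}\qquad
1\,\bar1\,2\,\bar2\cdots n\,\bar n .
\]
Formula \eqref{main} is the passage from the second order to the first, and
$\mu$ is the interchange of two blocks of sites. This replaces the separate
calculations in \cite{BK} for the Yang--Baxter equation and unitarity of $\mu$,
the fused reflection equation, and the consistency of \eqref{main}. Crossing
symmetry is not used. Moreover, $1-1/x_ix_j$ is an invertible Laurent series, so
products of fields on a restricted module have no singularities. Hence the
auxiliary polynomials in the module axioms can be taken to be $1$, and a single
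argument proves both theorems.

One point in the statements of \cite{BK} has to be amended. Since
$T^+(u)=1-h\sum_r t^{(-r)}u^{r-1}$, formula \eqref{main} prescribes $Y_W$ on the
subalgebra $V\subset\Vc$ generated by the elements $ht_{ij}^{(-r)}$. The
prescribed values cannot be divided by the corresponding powers of $h$. In fact,
for $W\neq0$ no $\CC[[h]]$-linear map on all of $\Vc$ satisfies \eqref{main};
see Remark \ref{obstruction}. We therefore prove the theorems for $V$, with the
same formulas and for all $N$, $c$ and $W$ considered in \cite{BK}. After $h$ is
inverted, they cover all polynomials in the $t_{ij}^{(-r)}$.

The tools we use are known. Lemma \ref{words} is the classical consistency of
factorized scattering \cite{Y}. Reading a reflection matrix as a two-site vector
goes back to the boundary states of Ghoshal and Zamolodchikov \cite{GZ}; for
twisted Yangians see Pozsgay, Piroli and Vernier \cite{PPV}. Donin and Mudrov
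\cite{DM,Mu} showed that reflection equation algebras are twists of $RTT$
algebras, and our change of order is a matrix form of their twist. The formulas
for $\mu$, $\nu$ and $Y_W$ are due to \cite{BK}, but no result of that paper is
assumed. Related constructions have since appeared in \cite{BJK,BK2,BKZ}. Of
these, \cite{BK2} adapts the calculations of \cite{BK}, and \cite{BKZ} works with
explicit products of transposed $R$-matrices. We know of no other proof of the
theorems of \cite{BK}.

Section \ref{sec2} sets up the calculus of sites and recalls $\Vc$. The pair
$(\mu,\nu)$ is constructed in Section \ref{sec3}. Section \ref{sec4} contains the
main argument and its application to the twisted $h$-Yangian, and Section
\ref{sec5} applies it to restricted modules.

\section{Preliminaries}\label{sec2}

Fix $N\geqslant2$ and $c\in\CC$. Maps are $\CC[[h]]$-linear, tensor products are
$h$-adically completed, and a subscript $h$ denotes $h$-adic completion.

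\subsection{Trigonometric $R$-matrix}
Let
\begin{align*}
\R(x)={}&(1-e^{-h}x)\sum_r e_{rr}\ot e_{rr}
+e^{-h/2}(1-x)\sum_{r\neq s}e_{rr}\ot e_{ss}\\
&+(1-e^{-h})\Big(x\sum_{r>s}e_{rs}\ot e_{sr}+\sum_{r<s}e_{rs}\ot e_{sr}\Big).
\end{align*}
The Etingof--Kazhdan normalization is $R(x)=\gamma(x)\R(x)$, for a scalar
$\gamma(x)\in\CC[x,(1-x)^{-1}][[h]]$ congruent to $(1-x)^{-1}$ modulo $h$; see
\cite[Prop.~2.1]{KM} and its proof. Thus $R(x)\equiv1\bmod h$. We need only the
standard properties
\begin{gather}
R_{12}(x)R_{13}(xy)R_{23}(y)=R_{23}(y)R_{13}(xy)R_{12}(x),\qquad
R_{12}(x)R_{21}(1/x)=1,\label{ybe}\\
R_{12}(x)^{t_1t_2}=R_{21}(x).\label{transp}
\end{gather}

Poles are handled as follows. Modulo each power of $h$, our series lie in spaces
such as $M[[u_1,\ldots,u_n]]$ or
$M((x_1,\ldots,x_n))=M[[x_1,\ldots,x_n]][x_1^{-1},\ldots,x_n^{-1}]$, where $M$ is
a complex vector space. By applying linear forms on $M$, one sees that these are
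torsion-free over the corresponding domains of scalar series. Identities
involving $R$ are read, modulo each power of $h$, over the field of fractions of
that domain. Equivalently, they are read with the denominators cleared.

Consider the \emph{letters} $1,2,\ldots,\bar1,\bar2,\ldots$, with
$\bar{\bar a}=a$. Each letter $a$ carries a copy $E_a$ of $\CC^N$ and a variable
$x_a$, where $x_{\bar a}=1/x_a$. Write $R_{ab}$ for $R(x_a/x_b)$ acting on
$E_a\ot E_b$. A \emph{word} $P$ is a finite sequence of distinct letters, and
$\bar P$ is obtained by barring each letter and keeping the order. The symbols
$I,J,L$ always denote disjoint words in unbarred letters, and a prime denotes a
rearrangement.

\begin{lem}\label{words}
Pass from $P$ to $P'$ by interchanges of neighbours $ab\to ba$, and multiply the
corresponding operators $R_{ab}$, with later ones on the left. The product
$[P'|P]$ depends only on $P$ and $P'$. In particular,
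\begin{equation}\label{cocycle}
[P''|P']\,[P'|P]=[P''|P].
\end{equation}
\end{lem}

\begin{proof}
Two such passages are two expressions for one permutation in terms of simple
transpositions, so they differ by Coxeter relations. These relations preserve the
product, by \eqref{ybe} and because operators on disjoint letters commute.
\end{proof}

For disjoint words $P$ and $Q$ put
\[
R_{PQ}=[QP|PQ]=\prod_{a\in P}^{\longrightarrow}\,
\prod_{b\in Q}^{\longleftarrow}R_{ab},
\]
so that $R_{QP}=R_{PQ}^{-1}$. Let $\R_{PQ}$ be the same product with $\R$ in
place of $R$, and let $R^\pm_{PQ}$ be $R_{PQ}$ with all arguments multiplied by
$e^{\pm hc}$.

Identify the $i$-th copy of $\End\CC^N$ with $E_i\ot E_{\bi}$ by
$e_{rs}\mapsto e_r\ot e_s$. Left multiplication by a matrix $m$ is then $m$
acting on $E_i$, and right multiplication is $m^t$ acting on $E_{\bi}$. For an
operator $M$, let $M^{\tau_P}$ be obtained by transposing each factor $a\in P$
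and moving it to $\bar a$. If $X_I$ and $X_J$ are matrices in the copies $I$ and
$J$, with entries in any algebra, and $M$ is a matrix in the copies $IJ$ with
scalar entries, then
\begin{equation}\label{dict}
X_I\,M\,X_J=M^{\tau_I}X_IX_J,\qquad X_IX_J\,M=M^{\tau_{IJ}}X_IX_J.
\end{equation}
By \eqref{transp} we have $R_{ab}^{\tau_{ab}}=R_{\bar b\bar a}$. As transposition
reverses products,
\begin{equation}\label{mirror}
[P'|P]^{\tau_P}=[\bar P|\bar P'],\qquad\text{and in particular}\qquad
R_{PQ}^{\tau_{PQ}}=R_{\bar Q\bar P}.
\end{equation}

\subsection{Quantum affine vertex algebra}
As a $\CC[[h]]$-module, $\Vc$ is the topologically free algebra with generators
$t_{ij}^{(-r)}$, where $1\leqslant i,j\leqslant N$ and $r\geqslant1$, and
relations
\begin{equation}\label{rtt}
\R(e^{u-v})\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,\R(e^{u-v}).
\end{equation}
Here $T(u)=T^+(u)=1-h\sum e_{ij}\ot t_{ij}^{(-r)}u^{r-1}$. By the
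Poincar\'e--Birkhoff--Witt theorem \cite[Sect.~3.4]{EK3}, the ordered monomials
in the generators form a topological basis.

Let $V$ be the $h$-adic completion of the $\CC[[h]]$-algebra with generators
$\ell_{ij}^{(-r)}$ and relations \eqref{rtt} for
$T(u)=1-\sum e_{ij}\ot\ell_{ij}^{(-r)}u^{r-1}$.

\begin{lem}\label{lattice}
The module $V$ is topologically free, and
$\ell_{ij}^{(-r)}\mapsto ht_{ij}^{(-r)}$ embeds it in $\Vc$. The induced maps on
tensor powers, with scalars extended to any field over $\CC$, are also injective.
\end{lem}

\begin{proof}
Modulo $hV$, relation \eqref{rtt} reads $(1-e^{u-v})[T_1(u),T_2(v)]=0$, so $V/hV$
is commutative. Hence every element of $V$ is a convergent sum
$\sum c_m\,m(\ell)$ over ordered monomials $m$. Its image
$\sum c_mh^{\deg m}m(t)$ vanishes only if all $c_m$ do. The same argument applies
to the tensor powers.
\end{proof}

For $I=i_1\cdots i_n$ put $T_I=T_I(u)=T_{i_1}(u_{i_1})\cdots T_{i_n}(u_{i_n})$,
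with $T_\emptyset=\vac$. In the rest of this section, $x_i=e^{z+u_i}$ for
$i\in I$ and $x_j=e^{u_j}$ for $j\in J$.

\begin{thm}[{\cite[Lemma 2.1, Thm.~2.3]{EK5}}]\label{EK}
There is an operator series $T^*(u)$ on $\Vc$ whose ordered products satisfy
$T_I^*(z+u+hc/2)\,T_J=(R^+_{IJ})^{-1}T_JR_{IJ}$. The formulas
\begin{gather*}
Y(T_I,z)=T_I(z+u)\,T_I^*(z+u+hc/2)^{-1},\\
\Sc(z)\big(R_{IJ}^{-1}\,(\vac\ot T_J)\,R^-_{IJ}\,(T_I\ot\vac)\big)
=(T_I\ot\vac)\,(R^+_{IJ})^{-1}(\vac\ot T_J)\,R_{IJ}
\end{gather*}
make $\Vc$ a quantum vertex algebra with vacuum $\vac$. In particular,
$\Sc_{21}(-z)=\Sc(z)^{-1}$ and
$\Sc_{12}(z)\Sc_{13}(z+z')\Sc_{23}(z')=\Sc_{23}(z')\Sc_{13}(z+z')\Sc_{12}(z)$.
\end{thm}

Introduce the operator
\[
A_{IJ}=R_{\bar J\bar I}\,\big((R^+_{IJ})^{-1}\big)^{\tau_I},
\]
which is invertible because it is congruent to $1$ modulo $h$. By \eqref{dict},
\eqref{mirror} and unitarity,
\begin{align*}
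A_{IJ}(T_I\ot T_J)&=(T_I\ot\vac)\,(R^+_{IJ})^{-1}(\vac\ot T_J)\,R_{IJ},\\
A_{JI}(T_I\ot T_J)&=(\vac\ot T_J)\,R^-_{IJ}\,(T_I\ot\vac)\,R_{IJ}^{-1}.
\end{align*}
Theorem \ref{EK} therefore gives
\begin{align}
Y(z)(T_I\ot T_J)&=A_{IJ}^{-1}\,T_I(z+u)\,T_J(u),\label{Y}\\
\Sc(z)(T_I\ot T_J)&=A_{JI}^{-1}R_{\bar J\bar I}^{-1}R_{IJ}A_{IJ}\,(T_I\ot T_J).
\label{S}
\end{align}
These formulas show that $Y$ and $\Sc$ restrict to $V$, with
$Y(z)(V\ot V)\subset V((z))_h$ and $\Sc\equiv1\bmod h$. So does the translation
operator, which shifts the $u_i$. The remaining axioms of a quantum vertex algebra
are equalities, once weak associativity and $\Sc$-locality are written as the
equivalent $\Sc$-Jacobi identity \cite{Li}. Hence they pass to $V$ by Lemma
\ref{lattice}.

\section{The multiplicative compatible pair}\label{sec3}

We state \cite[Defs.~3.1, 3.6]{BK} in variables $z_1,z_2$, which are related to
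the variables used there by $z=z_1/z_2$ and $x=z_2$.

\begin{defn}
A map $\mu(z_1,z_2)\colon V\ot V\to V\ot V\ot\CC(z_1,z_2)[[h]]$ is a
\emph{braiding map} if $\mu_{21}(z_2,z_1)$ is its inverse,
\[
\mu_{12}(z_1,z_2)\,\mu_{13}(z_1,z_3)\,\mu_{23}(z_2,z_3)
=\mu_{23}(z_2,z_3)\,\mu_{13}(z_1,z_3)\,\mu_{12}(z_1,z_2),
\]
and its Laurent expansions\footnote{These are the expansions required by the
singularity constraint of \cite{BK}. In Definition \ref{defres} the choice of
expansion is immaterial, since the polynomial $q$ may absorb the denominators.}
$\mu_\pm$ in $z_2^{\pm1}$ take values in
$V\ot V\ot\CC[z_1,z_1^{-1}]((z_2^{\pm1}))[[h]]$. A braiding map $\mu$ and an
invertible map $\nu(z_1,z_2)$ between the same spaces form a \emph{compatible
pair} if
\[
\sigma(z_1,z_2)=\nu(z_1,z_2)\,\mu(z_1,z_2)\,\nu_{21}(z_2,z_1)^{-1}
\]
is a braiding map too.
\end{defn}

The condition on expansions holds whenever the scalars lie in $\KK[[h]]$, where
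\[
\KK=\CC\big[z_1^{\pm1},z_2^{\pm1},(z_1-z_2)^{-1},(1-z_1z_2)^{-1}\big].
\]
In this section we substitute
\begin{equation}\label{subst}
x_i=z_1e^{u_i}\quad(i\in I),\qquad x_j=z_2e^{u_j}\quad(j\in J).
\end{equation}
The operator $C_{I'I}=[I'\bar I'|I\bar I]=[I'|I]\,[\bar I'|\bar I]$ then depends
only on the $u_i$.

All families indexed by words are assumed to be compatible with renaming the
letters. Let $K_{IJ}$ be a family of operators on the letters of
$I\bar IJ\bar J$, with entries in $\KK[[u,h]]$. We call it \emph{natural} if
\[
K_{I'J'}\,C_{I'I}C_{J'J}=C_{I'I}C_{J'J}\,K_{IJ}.
\]

\begin{lem}\label{descent}
{\rm(a)} Let $M$ be a topologically free $\CC[[h]]$-module. Let $X_I$ be a family
of matrices in the copies $I$, with entries in $M[[u_i:i\in I]]$, such that
$X_{I'}=C_{I'I}X_I$. Then there is a unique map $V\to M$ with $T_I\mapsto X_I$.

{\rm(b)} A natural family $K$ defines a unique map
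$\widehat K\colon V\ot V\to V\ot V\ot\KK[[h]]$ with
$\widehat K(T_I\ot T_J)=K_{IJ}(T_I\ot T_J)$. For natural $K$ and $H$ we have
$\widehat K\widehat H=\widehat{HK}$.
\end{lem}

\begin{proof}
The coefficients of $T_{1\cdots n}$, $n\geqslant0$, form a basis of the free
algebra on the $\ell_{ij}^{(-r)}$. By \eqref{dict} and \eqref{mirror}, the ideal of
relations is spanned by the coefficients of
$\R_{ij}T_{\cdots ij\cdots}-\R_{\bj\bi}\,T_{\cdots ji\cdots}$. Since
$\R_{\bj\bi}^{-1}\R_{ij}=R_{\bi\bj}R_{ij}$, these relations say that
$T_{I'}=C_{I'I}T_I$ for an interchange of neighbours. By \eqref{cocycle} the same
then holds for every $I'$. This proves (a), and likewise its version for
$V\ot V$, with one such condition for each tensor factor. Naturality gives these
conditions for $K_{IJ}(T_I\ot T_J)$. Finally, $\widehat K$ acts on coefficients,
so it commutes with the scalar matrix $H_{IJ}$.
\end{proof}

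\begin{lem}\label{natural}
The families $R_{PQ}$ and $\R_{PQ}$, where $P\in\{I,\bar I\}$ and
$Q\in\{J,\bar J\}$, and the family $A_{IJ}$ are natural. So are their inverses and
products.
\end{lem}

\begin{proof}
For $a\in P$ and $b\in Q$, the series $1-x_a/x_b$ is a unit of $\KK[[u]]$. Hence
all these matrices are defined and invertible over $\KK[[u,h]]$. By
\eqref{cocycle},
\begin{equation}\label{slide}
R_{P'Q'}\,[P'|P]\,[Q'|Q]=[Q'P'|PQ]=[P'|P]\,[Q'|Q]\,R_{PQ}.
\end{equation}
The other two factors of $C_{I'I}C_{J'J}$ act on other letters, so $R_{PQ}$ is
natural. So is $\R_{PQ}$, which differs from it by a scalar independent of the
order of the letters.

Multiplying all $x_i$, $i\in I$, by $e^{hc}$ does not change $[I'|I]$. Thus the
outer terms of \eqref{slide} are also equal for $H_{IJ}=(R_{IJ}^+)^{-1}$ in place
of $R_{PQ}$. Applying $\tau_I$ and \eqref{mirror}, we get
\[
[\bar I|\bar I']\,H_{I'J'}^{\tau_I}\,[J'|J]
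=[J'|J]\,H_{IJ}^{\tau_I}\,[\bar I|\bar I'].
\]
Hence $H_{IJ}^{\tau_I}$ is natural. Naturality is clearly preserved by inverses
and products, and $A_{IJ}=R_{\bar I\bar J}^{-1}H_{IJ}^{\tau_I}$.
\end{proof}

We can now define $\mu$ and $\nu$ as the maps given by the natural families
\begin{equation}\label{pair}
K^\mu_{IJ}=[J\bar JI\bar I\,|\,I\bar IJ\bar J]
=\R_{\bar JI}^{-1}\,R_{\bar J\bar I}^{-1}\,R_{IJ}\,\R_{\bar IJ},
\qquad
K^\nu_{IJ}=\R_{\bar IJ}^{-1}\,A_{IJ}.
\end{equation}
The factorization of $K^\mu$ comes from the passage
$I\bar IJ\bar J\to IJ\bar I\bar J\to JI\bar I\bar J\to JI\bar J\bar I\to
J\bar JI\bar I$. The scalars $\gamma$ cancel between the two outer factors, and
also between the two inner ones.

\begin{rem}
These are the maps of \cite[Props.~3.5, 3.9]{BK}. The products
$\underline{\R}^{\,t}$ and $\underline{\R}^{\,*}$ used there are
$(\R_{\bar IJ})^{\tau_{\bar I}}$ and $(\R_{\bar IJ}^{-1})^{\tau_{\bar I}}$, and the
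operations $M\cdot_{\rm RL}$ and $M\cdot_{\rm LR}$ are $M^{\tau_I}$ and
$M^{\tau_J}$. The images of $T_I\ot T_J$ under $\mu$ and $\nu$ are defined there as
\[
\underline{\R}^{\,*}\cdot_{\rm LR}
\big(\R_{IJ}(T_I\ot\vac)\,\underline{\R}^{\,t}\,(\vac\ot T_J)\R_{IJ}^{-1}\big)
\qquad\text{and}\qquad
\underline{\R}^{\,*}\cdot_{\rm RL}\big(A_{IJ}(T_I\ot T_J)\big).
\]
By \eqref{dict} and \eqref{mirror}, this is \eqref{pair}.
\end{rem}

\begin{pro}\label{compatible}
The pair $(\mu,\nu)$ is compatible. The map $\sigma$ depends only on $z_1/z_2$,
and it becomes $\Sc(z)$ at $z_1/z_2=e^z$.
\end{pro}

\begin{proof}
Both sides of the Yang--Baxter equation for $\mu$ act on $T_I\ot T_J\ot T_L$ by
$[L\bar LJ\bar JI\bar I\,|\,I\bar IJ\bar JL\bar L]$. The map $\mu_{21}(z_2,z_1)$
is given by $K^\mu_{JI}=(K^\mu_{IJ})^{-1}$. Thus $\mu$ is a braiding map. By Lemmas
\ref{descent} and \ref{natural}, $\nu$ is invertible, and $\sigma$ is given by the
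natural family
\[
(K^\nu_{JI})^{-1}K^\mu_{IJ}K^\nu_{IJ}
=A_{JI}^{-1}R_{\bar J\bar I}^{-1}R_{IJ}A_{IJ}.
\]
Comparison with \eqref{S} proves the second assertion. The substitution
$y=e^z$, $y'=e^{z'}$ embeds $\CC(y,y')$ in $\CC((z))((z'))$. Hence, by Lemma
\ref{lattice}, $\sigma$ inherits unitarity and the Yang--Baxter equation from
$\Sc$.
\end{proof}

\section{Twisted $h$-Yangian and truncated deformed $\phi$-coordinated modules}
\label{sec4}

Let $\ep=\pm1$, abbreviated to $\pm$ in subscripts. For $a,b\in V$ put
\[
Y_\ep^\nu(a,z_0,z_2)b=Y(z_0)\,\nu(z_2e^{z_0},z_2)(a\ot b),
\]
with the scalars expanded in $\CC((z_2^\ep))((z_0))[[h]]$. For a topologically
free module $W$ and a map $Y_W(z)\colon V\ot W\to W((z^\ep))_h$, consider the
identities
\begin{align}
Y_W(a,z_1)Y_W(b,z_2)\big|_{z_1=z_2e^{z_0}}
&=Y_W\big(Y^\nu_\ep(a,z_0,z_2)b,z_2\big),\label{assoc}\\
Y_W(z_1)\big(1\ot Y_W(z_2)\big)\big(\mu_\ep(z_1,z_2)(a\ot b)\ot w\big)
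&=Y_W(b,z_2)Y_W(a,z_1)w.\label{comm}
\end{align}

\begin{defn}[{\cite[Def.~4.1]{BK}}]
We call $(W,Y_W)$ a \emph{truncated $(\mu,\nu)$-deformed $\phi$-coordinated
$V$-module} if $Y_W$ takes values in $W[[z^{-1}]]$, $Y_W(\vac,z)=1$, and
\eqref{assoc} and \eqref{comm} hold with $\ep=-1$ for all $a,b\in V$ and $w\in W$.
\end{defn}

The \emph{orthogonal twisted $h$-Yangian} $\Yo$ \cite{MRS,BK} is the topologically
free algebra with generator matrix $B(x)=\sum e_{ij}\ot s_{ij}(x)$, where
\[
s_{ii}(x)=1+h\sum_{r\geqslant1}s_{ii}^{(r)}x^{-r},\qquad
s_{ij}(x)=h\sum_{r\geqslant0}s_{ij}^{(r)}x^{-r}\quad(i\neq j).
\]
Its relations are $s_{ij}^{(0)}=0$ for $i<j$ and the \emph{reflection equation}
\begin{equation}\label{RE}
\R(x/y)\,B_1(x)\,\R(1/xy)^{t_1}B_2(y)=B_2(y)\,\R(1/xy)^{t_1}B_1(x)\,\R(x/y).
\end{equation}

For any solution $B(x)$ of \eqref{RE} and $I=i_1\cdots i_n$, put
$b_I=B_{i_1}(x_{i_1})\cdots B_{i_n}(x_{i_n})$. The fused products are defined by
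$B_\emptyset=1$ and
\[
B_{iJ}=B_i(x_i)\,\R_{ij_1}(1/x_ix_{j_1})^{t_i}\cdots
\R_{ij_m}(1/x_ix_{j_m})^{t_i}\,B_J\qquad\text{for }J=j_1\cdots j_m.
\]
In \eqref{main}, $B_{[n]}$ stands for $B_{1\cdots n}$. By \eqref{dict}, the
recursion reads $B_{iJ}=\R_{\bi J}B_iB_J$, which moves the letter $\bi$ past $J$.
Writing $I^\sharp=i_1\bi_1\cdots i_n\bi_n$, we obtain by induction
\begin{equation}\label{gauge}
B_I=\gamma_I^{-1}\,[I\bar I|I^\sharp]\,b_I,\qquad\text{where}\quad
\gamma_I=\prod_{r<s}\gamma(1/x_{i_r}x_{i_s}).
\end{equation}
The scalar $\gamma_I$ does not depend on the order of $I$. The whole operator in
front of $b_I$ is a product of the polynomial matrices $\R(1/x_ix_j)$.

\begin{pro}\label{key}
Let $W$ be a topologically free $\CC[[h]]$-module. Let $B(x)$ be a solution of
\eqref{RE} such that, for all $n$,
\begin{equation}\label{regular}
B_1(x_1)\cdots B_n(x_n)\in(\End\CC^N)^{\ot n}\ot
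\Hom\big(W,W((x_1^\ep,\ldots,x_n^\ep))_h\big).
\end{equation}
Then \eqref{main}, for $n\geqslant0$, defines a unique map
$Y_W(z)\colon V\ot W\to W((z^\ep))_h$. For all $a,b\in V$, the product
$Y_W(a,z_1)Y_W(b,z_2)$ lies in $\Hom(W,W((z_1^\ep,z_2^\ep))_h)$, and \eqref{assoc}
and \eqref{comm} hold.
\end{pro}

\begin{proof}
By \eqref{dict} and \eqref{transp}, the reflection equation reads
$\R_{ij}\R_{\bi j}\,b_{ij}=\R_{\bj\bi}\R_{\bj i}\,b_{ji}$. By \eqref{regular}, all
rearrangements of $b_I$ lie in one torsion-free module, so we may invert the
$R$-matrices. This gives $b_{ji}=[j\bj\,i\bi\,|\,i\bi\,j\bj]\,b_{ij}$, also inside
longer products. By \eqref{cocycle},
\[
b_{I'}=[I'^\sharp|I^\sharp]\,b_I
\]
for every rearrangement. Combine this with \eqref{gauge} and with its consequence
$B_IB_J=\gamma_I^{-1}\gamma_J^{-1}[I\bar IJ\bar J\,|\,(IJ)^\sharp]\,b_{IJ}$. Then
\eqref{cocycle} yields
\begin{equation}\label{three}
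B_{I'}=C_{I'I}\,B_I,\qquad
B_{IJ}=\R_{\bar IJ}\,B_IB_J,\qquad
B_JB_I=K^\mu_{IJ}\,B_IB_J.
\end{equation}
We show that these are existence, associativity and commutativity, in that order.

By \eqref{regular} and \eqref{gauge}, we may substitute $x_i=ze^{u_i}$ in $B_I$.
The first identity in \eqref{three} and Lemma \ref{descent}(a) give the map $Y_W$.
The product $Y_W(T_I,z_1)Y_W(T_J,z_2)$ is $B_IB_J$ evaluated at \eqref{subst}, so
its coefficients lie in $\Hom(W,W((z_1^\ep,z_2^\ep))_h)$. The coefficients of the
$T_I$ span $V$ modulo every power of $h$. Hence the same holds for all products
$Y_W(a,z_1)Y_W(b,z_2)$, and it suffices to check \eqref{assoc} and \eqref{comm}
for $a=T_I$ and $b=T_J$.

By \eqref{pair} and \eqref{Y}, we have
$Y^\nu_\ep(T_I,z_0,z_2)T_J=\R_{\bar IJ}^{-1}\,T_I(z_0+u)\,T_J(u)$. The right-hand
side of \eqref{assoc} is therefore $\R_{\bar IJ}^{-1}B_{IJ}$, evaluated at
\eqref{subst} with $z_1=z_2e^{z_0}$. The left-hand side is $B_IB_J$ at the same
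point. They agree by the second identity in \eqref{three}.

Finally, \eqref{comm} is the third identity in \eqref{three} evaluated at
\eqref{subst}. The evaluation is legitimate because the denominators of
$K^\mu_{IJ}$ become units of $\KK[[u]]$, and $\KK$ acts on
$(W/h^kW)((z_1^\ep))((z_2^\ep))$ through the expansion that defines $\mu_\ep$.
\end{proof}

\begin{thm}\label{thm1}
Let $W$ be $\Yo$, or more generally any $\Yo$-module which is topologically free
over $\CC[[h]]$. Then $W$ carries exactly one structure of a truncated
$(\mu,\nu)$-deformed $\phi$-coordinated $V$-module satisfying \eqref{main}.
\end{thm}

\begin{proof}
Both $b_I$ and $B_I$ are power series in the $x_i^{-1}$. Hence Proposition
\ref{key} applies with $\ep=-1$, and $Y_W$ takes values in $W[[z^{-1}]]$.
\end{proof}

\section{Restricted modules for the generalized twisted $h$-Yangian}\label{sec5}

\begin{defn}[{\cite[Def.~5.1]{BK}}]\label{defres}
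Let $W$ be topologically free and let $Y_W(z)\colon V\ot W\to W((z))_h$ satisfy
$Y_W(\vac,z)=1$. We call $(W,Y_W)$ a \emph{$(\mu,\nu)$-deformed $\phi$-coordinated
$V$-module} if, for all $a,b\in V$ and $k\geqslant1$, there are nonzero
$p,q\in\CC[z_1,z_2]$ with the following properties modulo $h^k$, where $\ep=1$.
\begin{enumerate}
\item The product $p(z_1,z_2)Y_W(a,z_1)Y_W(b,z_2)$ lies in
$\Hom(W,W((z_1,z_2)))$, and its value at $z_1=z_2e^{z_0}$ is $p(z_2e^{z_0},z_2)$
times the right-hand side of \eqref{assoc}.
\item Identity \eqref{comm} holds for all $w\in W$ after multiplication by $q$.
\end{enumerate}
\end{defn}

The \emph{generalized twisted $h$-Yangian} $\Xo$ of \cite{BK} is the $h$-adically
complete algebra with generator matrix
$B(x)=1+h\sum_{i,j}\sum_{r\in\mathbb{Z}}e_{ij}\ot b_{ij}^{(r)}x^{-r}$ and relations
\eqref{RE}. A $\Xo$-module $W$ is \emph{restricted} if it is topologically free
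and, for every $n$, the entries of $B_{1\cdots n}$ act as elements of
$\Hom(W,W((x_1,\ldots,x_n))_h)$.

\begin{thm}\label{thm2}
Every restricted $\Xo$-module $W$ carries exactly one structure of a
$(\mu,\nu)$-deformed $\phi$-coordinated $V$-module satisfying \eqref{main}.
Moreover, one can always take $p=q=1$.
\end{thm}

\begin{proof}
By Proposition \ref{key}, it suffices to verify \eqref{regular} with $\ep=1$. Let
$I=1\cdots n$, $w\in W$ and $M=W/h^kW$. Restrictedness for a single factor shows
that, modulo $h^k$, the entries of $b_Iw$ lie in $M((x_1))\cdots((x_n))$. This is
a module over $\mathcal{O}=\CC((x_1,\ldots,x_n))[[h]]$. By \eqref{gauge}, we have
$B_Iw=G\,b_Iw$ for a matrix $G$ which is congruent modulo $h$ to the unit
$\prod_{i<j}(1-1/x_ix_j)$ of $\mathcal{O}$. Thus $G$ is invertible over
$\mathcal{O}$. The entries of $B_Iw$ lie in the $\mathcal{O}$-submodule
$M((x_1,\ldots,x_n))$, and hence so do those of $b_Iw=G^{-1}B_Iw$.
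\end{proof}

\begin{rem}\label{obstruction}
Theorems \ref{thm1} and \ref{thm2} are stated in \cite{BK} with $\Vc$ in place of
$V$. In that literal form they fail for every $W\neq0$. Indeed,
$T(u)\equiv1$ modulo $h\Vc$, while $B(x)\equiv1$ and $\R(x)\equiv1-x$ modulo $h$.
If $Y_W$ were defined on all of $\Vc$, then \eqref{main} with $n=2$ would give
\[
1=Y_W(\vac,z)=1-z^{-2}e^{-u_1-u_2}\qquad\text{on }W/hW,
\]
so that $W=0$. Nor does $\nu$ extend to $\Vc\ot\Vc$, since \eqref{pair} would make
$\nu(\vac\ot\vac)$ depend on $u_1$ and $u_2$ modulo $h$.

Nonzero modules do exist, for example $W=\CC[[h]]$ with $B(x)=1$. To see this,
note that $\R(x)$ and $\R(y)^{t_1}$ both preserve the span of the vectors
$e_r\ot e_r$ and the span of the vectors $e_r\ot e_s$ with $r\neq s$. The first
operator is scalar on the former span and the second on the latter. Hence they
commute, which is \eqref{RE} for $B(x)=1$.

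On the other hand, $V[h^{-1}]$ contains every polynomial in the $t_{ij}^{(-r)}$.
The maps $\mu$, $\nu$ and $Y_W$ extend by linearity to $V[h^{-1}]$ and
$W[h^{-1}]$, and the exact identities \eqref{assoc} and \eqref{comm} remain valid
there.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BJK} L. Bagnoli, N. Jing, S. Ko\v{z}i\'{c},
\emph{Associating modules for the $h$-Yangian and quantum elliptic algebra in
type $A$ with $h$-adic quantum vertex algebras}, arXiv:2601.00371.

\bibitem{BK0} L. Bagnoli, S. Ko\v{z}i\'{c},
\emph{Deformed quantum vertex algebra modules associated with braidings},
arXiv:2405.04137.

\bibitem{BK} L. Bagnoli, S. Ko\v{z}i\'{c},
\emph{Associating deformed $\phi$-coordinated modules for the quantum affine
vertex algebra with orthogonal twisted $h$-Yangians}, arXiv:2407.00515.

\bibitem{BK2} L. Bagnoli, S. Ko\v{z}i\'{c},
\emph{Evaluation-type deformed modules over the quantum affine vertex algebras of
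type $A$}, arXiv:2604.12842.

\bibitem{BKZ} L. Bagnoli, S. Ko\v{z}i\'{c}, J. Zhang,
\emph{Invariants of the extended twisted $h$-Yangian}, arXiv:2607.19127.

\bibitem{DM} J. Donin, A. Mudrov,
\emph{Reflection equation, twist, and equivariant quantization},
Israel J. Math. \textbf{136} (2003), 11--28; arXiv:math/0204295.

\bibitem{EK3} P. Etingof, D. Kazhdan,
\emph{Quantization of Lie bialgebras, III},
Selecta Math. (N.S.) \textbf{4} (1998), 233--269; arXiv:q-alg/9610030.

\bibitem{EK5} P. Etingof, D. Kazhdan,
\emph{Quantization of Lie bialgebras, V},
Selecta Math. (N.S.) \textbf{6} (2000), 105--130; arXiv:math/9808121.

\bibitem{GZ} S. Ghoshal, A. Zamolodchikov,
\emph{Boundary $S$ matrix and boundary state in two-dimensional integrable quantum
field theory}, Internat. J. Modern Phys. A \textbf{9} (1994), 3841--3885.

\bibitem{KM} S. Ko\v{z}i\'{c}, A. Molev,
\emph{Center of the quantum affine vertex algebra associated with trigonometric
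$R$-matrix}, J. Phys. A \textbf{50} (2017), 325201; arXiv:1611.06700.

\bibitem{Li} H. Li,
\emph{$\hbar$-adic quantum vertex algebras and their modules},
Comm. Math. Phys. \textbf{296} (2010), 475--523; arXiv:0812.3156.

\bibitem{Liphi} H. Li,
\emph{$\phi$-coordinated quasi-modules for quantum vertex algebras},
Comm. Math. Phys. \textbf{308} (2011), 703--741.

\bibitem{MRS} A. Molev, E. Ragoucy, P. Sorba,
\emph{Coideal subalgebras in quantum affine algebras},
Rev. Math. Phys. \textbf{15} (2003), 789--822.

\bibitem{Mu} A. Mudrov,
\emph{Reflection equation and twisted Yangians},
J. Math. Phys. \textbf{48} (2007), 093501; arXiv:math/0612737.

\bibitem{PPV} B. Pozsgay, L. Piroli, E. Vernier,
\emph{Integrable matrix product states from boundary integrability},
SciPost Phys. \textbf{6} (2019), 062; arXiv:1812.11094.

\bibitem{Y} C. N. Yang,
\emph{Some exact results for the many-body problem in one dimension with repulsive
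delta-function interaction}, Phys. Rev. Lett. \textbf{19} (1967), 1312--1315.

\end{thebibliography}

\end{document}
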